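\documentclass[10pt, leqno]{article}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, titlesec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\titleformat{\section}[block]{\scshape\filcenter}{\thesection.}{3pt}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\rr}{\mathfrak{r}}

\title{\large{\textbf{CANONICAL NEIGHBORHOODS AND DIMENSION REDUCTION FOR RICCI FLOW WITH KILLING FIELDS}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Killing field of a closed Ricci flow becomes parallel in a blow-up at scale $r$ whenever its length is at least $r^{1-\delta}$, and we prove a canonical neighborhood theorem wherever $n-3$ Killing fields are this long. No curvature or topological condition is imposed. We also prove global versions for an arbitrary cocompact Lie group of isometries.
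\end{abstract}

\section{Introduction}

This paper concerns finite-time singularities of Ricci flows with continuous symmetry. In dimension three, Perelman \cite{Per02} showed that every point of large curvature has a neighborhood modeled on a $\kappa$-solution. In higher dimensions, theorems of this kind have been proved under curvature conditions, notably positive isotropic curvature \cite{Ham97, CZ06b, Bre19, BT26}. Bamler's theory \cite{Bam20a, Bam20c} needs no curvature condition, but it does not identify the geometry at the curvature scale. One expects symmetry to lower the dimension of the problem, and this has been confirmed in several cases. For homogeneous flows, B\"ohm \cite{Boh15} showed that finite-time singularities are modeled on products of compact Einstein spaces and flat spaces, and Lafuente \cite{Laf15} showed that there are none on $\R^n$. List \cite{Lis08} and Lott and \v Se\v sum \cite{LS14} treated warped products with circle fiber, where a blow-up at points of maximal curvature loses one dimension. See \cite{BHZ22} for rotationally symmetric flows and \cite{Woo26} for nilpotent bundles over a circle. In these works, the metric is a warped product or the orbit space has dimension at most one.

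Our aim is to decide, without any such ansatz, when a symmetry lowers the dimension of a singularity, and to recover Perelman's description when it lowers the dimension to three. There are two obstacles. The orbits may collapse and twist. Moreover, the equations on the orbit space (see \cite{Lot10}) are not the Ricci flow, so the Hamilton--Ivey estimate is not available. The following theorem shows that only the collapse matters. For a Killing field $Y$ on a closed manifold, we write $\|Y\| := \max_M |Y|_{g(0)}$.

\begin{theorem}\label{main}
Let $g(t)$, $t \in [0,T)$, $T < \infty$, be a Ricci flow on a closed manifold $M$ of dimension $n \geq 4$. For all $\delta, \varepsilon \in (0,1)$, there is $\hat r > 0$ such that the following holds. Suppose that $|\Rm|(x,t) = r^{-2}$ with $r \leq \hat r$, and that
\begin{equation}\label{long}
|Y|_{g(t)}(x) \geq r^{1-\delta}\,\|Y\|
\end{equation}
for all $Y$ in some $(n-3)$-dimensional space of Killing fields of $g(0)$. Then $(x,t)$ is $\varepsilon$-canonical: near $(x,t)$, the flow rescaled by $r^{-2}$ is $\varepsilon$-close to the product of a three-dimensional $\kappa$-solution with $\R^{n-3}$.
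\end{theorem}

Here $\kappa>0$ depends only on the flow, and closeness is made precise in Definition \ref{canonical}. The Killing fields may have zeros, need not commute, and may have contractible orbits. In dimension four a single Killing field suffices. The theorem rests on a splitting result which holds for any number of fields.

\begin{theorem}\label{split-closed}
Let $g(t)$ be as above, $\delta \in (0,1)$, $t_j \to T$ and $r_j \to 0$. Suppose that, for each $j$, inequality \eqref{long} holds at $(x_j,t_j)$ with $r = r_j$ on a $k$-dimensional space of Killing fields. Then every complete smooth pointed limit of the flows $(M, r_j^{-2}g(t_j + r_j^2 s), x_j)$, $s \leq 0$, is the isometric product of a Ricci flow with flat $\R^k$.
\end{theorem}

Both theorems fail for $\delta = 0$, as a small round sphere shows. When the symmetry group is noncompact, its topology prevents a definite number of Killing fields from collapsing, and the results become global.

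\begin{theorem}\label{global}
Let $(M^n, g_0)$, $n \geq 4$, be complete, and let $G$ be a closed group of isometries acting cocompactly. Let $K$ be a maximal compact subgroup of the identity component $G_0$, and put $k := \dim G_0 - \dim K$. Let $g(t)$, $t \in [0,T)$, $T<\infty$, be the Ricci flow from $g_0$ with bounded curvature on compact time intervals.
\begin{enumerate}
\item[(a)] For any $x_j \in M$, $t_j \to T$ and $r_j \to 0$, every complete smooth pointed limit of the rescaled flows splits off $\R^k$.
\item[(b)] If $k \geq n-3$, then for each $\varepsilon > 0$, every point of sufficiently large curvature is $\varepsilon$-canonical.
\end{enumerate}
\end{theorem}

The products $S^{n-k} \times \mathbb{H}^k$ show that neither the number $k$ in (a) nor the threshold in (b) can be improved. Theorem \ref{global} applies, for instance, to the universal cover of a closed manifold. We make no claim at points where the Killing fields have collapsed to the curvature scale, and we do not construct a flow with surgery.

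The new analytic ingredient is an identity relating the mean square length of a Killing field to the Fisher information of the conjugate heat kernel along it. We use it at scales where Perelman's entropy is almost constant, with solutions of the heat equation as splitting functions; both of these devices come from \cite{Bam20c}. The canonical neighborhood theorem is then proved by Perelman's induction on scales (see also \cite{KL08, Bre19}), in which we obtain the missing pinching estimate as part of the induction. Section \ref{prelims} collects the results we quote. Section \ref{splitting} proves the splitting theorems, and Section \ref{canon} proves the canonical neighborhood theorems. The Appendix contains two technical points about noncompact manifolds.

\section{Preliminaries}\label{prelims}

All manifolds are connected. Throughout, $g(t)$ is a flow as in Theorem \ref{global}; this includes every flow on a closed manifold. By uniqueness \cite{CZ06a}, isometries and Killing fields of $g(0)$ remain so for every $g(t)$. Constants $c, C$ may depend on the flow and on $\delta$. We have $R \geq -C$, and the flow is noncollapsed at scales below $\sqrt T$ \cite{Per02, KL08}. We write $Q := |\Rm|$ and $\Box := \partial_t - \Delta$. For $t \geq T/2$, the \emph{regularity scale} $\rr(x,t)$ is the largest $r \leq \sqrt T/2$ such that $Q \leq r^{-2}$ on $B_{g(t)}(x,r) \times [t-r^2,t]$. It is $1$-Lipschitz in $x$, and $\rr \leq Q^{-1/2}$.

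Fix $X = (x,t)$ with $t \geq T/2$. Let
\[
d\nu_{\tau} = d\nu_{X;\tau} = w\, dg(t-\tau), \qquad w = (4\pi\tau)^{-n/2}e^{-f},
\]
be the conjugate heat kernel based at $X$, with $\nu_0 = \delta_x$. Integrands against $\nu_\tau$ are evaluated at time $t - \tau$, so that $\frac{d}{d\tau}\int u\, d\nu_\tau = -\int \Box u\, d\nu_\tau$. A bounded solution of $\Box u = 0$ satisfies $\Box u^2 = -2|\nabla u|^2$ and $\Box|\nabla u|^2 \leq 0$. Therefore
\begin{equation}\label{revpoinc}
2(\tau - \tau')\int |\nabla u|^2\, d\nu_{\tau'} \leq \int u^2\, d\nu_\tau \qquad (0 \leq \tau' < \tau).
\end{equation}
We need four further facts. For the first three on complete flows of bounded curvature, see \cite{CTY11, CMZ21}.
\begin{enumerate}
\item[(H1)] Let $S := \Ric + \nabla^2 f - \frac{1}{2\tau}g$ and $e(\tau) := 2\tau\|S\|_{L^2(\nu_\tau)}$. Perelman's entropy formula \cite{Per02} and the lower bound for $\mu(g(0),\cdot)$ on $[T/2,T]$ give $\int_0^t e(\tau)^2\,\frac{d\tau}{\tau} \leq C$.
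\item[(H2)] We have $w \geq (4\pi\tau)^{-n/2}e^{-\ell}$, where $\ell$ is the reduced distance from $X$ \cite{Per02}.
\item[(H3)] There is a point $z$, called a center of $X$, with $\nu_t(M \setminus B_{g(0)}(z,A)) \leq Ce^{-A^2/(9T)}$ for all $A$ (\cite[Section 3]{Bam20a}, building on \cite{HN14}).
\item[(H4)] If $M$ is closed, $\Box u = 0$ and $3\tau \leq t$, then $\|u\|_{L^4(\nu_\tau)} \leq \|u\|_{L^2(\nu_{3\tau})}$ \cite[Section 12]{Bam20a}.
\end{enumerate}

Our blow-up limits are allowed to be incomplete.

\begin{definition}
Let $Z_j = (z_j,t_j)$ and $\lambda_j \to 0$, and put $g_j(s) := \lambda_j^{-2}g(t_j + \lambda_j^2 s)$. A \emph{blow-up limit at $(Z_j,\lambda_j)$} is a pointed Ricci flow $(U, g_\infty(s), z_\infty)$, $s \in (-a,0]$, to which a subsequence of $(M,g_j(s),z_j)$ converges smoothly on compact subsets, after pulling back by time-independent embeddings.
\end{definition}

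Recall that a $\kappa$-solution is a complete nonflat ancient flow with bounded nonnegative curvature operator which is $\kappa$-noncollapsed at all scales. If $N \times \R^{n-3}$ is a blow-up limit of $g(t)$, then $N$ is $\kappa$-noncollapsed at all scales for some $\kappa$ depending only on the flow. We fix this $\kappa$.

\begin{definition}\label{canonical}
A \emph{model solution} is the product of a three-dimensional $\kappa$-solution with $\R^{n-3}$. A point $(x,t)$ with $Q = Q(x,t) > 0$ is \emph{$\varepsilon$-canonical} if there are a model solution $\bar g(s)$, a point $\bar x$ with $|\Rm|(\bar x,0) = 1$, and an embedding $\Phi : B_{\bar g(0)}(\bar x,\varepsilon^{-1}) \to M$ with $\Phi(\bar x) = x$, such that $Q\,\Phi^*g(t + s/Q)$ is $\varepsilon$-close to $\bar g(s)$ in $C^{[1/\varepsilon]}$ for $s \in [-\varepsilon^{-1},0]$.
\end{definition}

By \cite[Theorem 11.7]{Per02}, normalized pointed model solutions form a compact set. Hence there are $c_0, \eta > 0$ such that, for small $\varepsilon$, every $\varepsilon$-canonical point satisfies
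\begin{equation}\label{can-est}
\rr \geq c_0 Q^{-1/2}, \qquad |\partial_t Q| \leq \eta Q^2.
\end{equation}
Moreover, $\rr \geq c(\varepsilon)Q^{-1/2}$ on the ball of radius $\frac12\varepsilon^{-1}Q^{-1/2}$ about such a point.

A \emph{$\beta$-neck} in a three-manifold is a region which, after rescaling, is $\beta$-close in $C^{[1/\beta]}$ to $\Sigma \times (-\beta^{-1},\beta^{-1})$, where $\Sigma$ is a round $S^2$ or $\R P^2$. We fix a small absolute constant $\beta$ and use the following results.
\begin{enumerate}
\item[(R1)] Overlapping $\beta$-necks centered along a minimizing geodesic form a tube, which the geodesic traverses almost along the axis \cite{Ham97}, \cite[Appendix]{MT07}.
\item[(R2)] A complete noncompact three-manifold of nonnegative curvature contains no sequence of $\beta$-necks with radii tending to zero (\cite[Proposition 2.2]{CZ06b}, applied to the orientation cover if necessary).
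\item[(R3)] For a possibly incomplete Ricci flow on $(-a,0]$ with nonnegative curvature operator, the null space of $\Ric$ at time $0$ is a parallel distribution \cite{Ham86}.
\item[(R4)] For a complete flow on $(s_*,0]$ with nonnegative curvature operator, bounded on compact time intervals, $(s-s_*)R$ is nondecreasing in $s$ \cite{Ham93}. Moreover, $0 \leq -\partial_s d_{g(s)} \leq C(n)\sup R(\cdot,s)^{1/2}$ \cite[Lemma 8.3]{Per02}.
\end{enumerate}

\section{Proof of Theorems \ref{split-closed} and \ref{global}(a)}\label{splitting}

Let $Y$ be a Killing field and $X = (x,t)$ a point with $t \geq T/2$. Put
\[
E(\tau) := \int |Y|^2 d\nu_\tau, \qquad F(\tau) = F_X(Y;\tau) := \Big(\int |Y|^4 d\nu_\tau\Big)^{1/2}, \qquad I(\tau) := \int (Yf)^2 d\nu_\tau.
\]
Thus $E(0) = |Y|^2(X)$ and $E \leq F$. Since $\Delta Y = -\Ric(Y)$, we have $\Box|Y|^2 = -2|\nabla Y|^2$. Hence $|Y|$ is a subsolution of the heat equation, $E$ and $F$ are nondecreasing, and $E' = 2\int|\nabla Y|^2 d\nu_\tau$. The integrations by parts needed when $M$ is noncompact are discussed in the Appendix.

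We start with an estimate at a single scale. The first inequality in (b) is Bamler's gradient bound \cite[Section 4]{Bam20a}, applied in the direction $Y$.

\begin{lemma}[one scale]\label{one}
Let $\tau \in (0,t)$ with $e(\tau) < \infty$.
\begin{enumerate}
\item[(a)] We have $|E(\tau) - 2\tau I(\tau) - \tau E'(\tau)| \leq e(\tau)F(\tau)$.
\item[(b)] We have $2\tau I(\tau) \leq E(0)$. Moreover, for $0 \leq \tau' \leq \tau/2$,
\begin{equation}\label{proj}
\inf_{u \in C^\infty(M)} \int |Y - \nabla u|^2 d\nu_{\tau'} \leq E(\tau') - 2\tau I(\tau) + 4\tau' I(\tau).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w\,\nabla^2 f(Y,Y) = w\,(Yf)^2 - \nabla^2 w(Y,Y)$. Since $\operatorname{div} Y = 0$ and $\nabla_Y Y = -\frac12\nabla|Y|^2$, two integrations by parts give
\[
\int \nabla^2 w(Y,Y) = -\frac12\int w\,\Delta|Y|^2 = \int \big(\Ric(Y,Y) - |\nabla Y|^2\big)\, d\nu_\tau.
\]
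So $I(\tau)$ is finite, and $\int(\Ric + \nabla^2 f)(Y,Y)\,d\nu_\tau = I(\tau) + \frac12E'(\tau)$. In other words,
\[
E(\tau) - 2\tau I(\tau) - \tau E'(\tau) = -2\tau\int S(Y,Y)\,d\nu_\tau,
\]
and (a) follows from the Cauchy--Schwarz inequality.

For (b), let $\phi \in C_c^\infty(M)$, and let $u$ be the bounded solution of $\Box u = 0$ with $u = \phi$ at time $t-\tau$. The flow of $Y$ preserves every $g(s)$, so $Yu$ is the bounded solution with initial value $Y\phi$. Hence
\[
\int \langle Y,\nabla u\rangle\, d\nu_{\tau'} = \int Y\phi\, d\nu_\tau = \int \phi\, (Yf)\, d\nu_\tau.
\]
Together with \eqref{revpoinc}, this gives
\[
\int |Y - \nabla u|^2 d\nu_{\tau'} \leq E(\tau') - 2\int\phi\,(Yf)\,d\nu_\tau + \frac{1}{2(\tau-\tau')}\int\phi^2 d\nu_\tau.
\]
As $\phi \to 2\tau\, Yf$ in $L^2(\nu_\tau)$, the right side tends to $E(\tau') - 2\tau I + 2\tau I\frac{\tau'}{\tau-\tau'}$. This proves \eqref{proj}. Taking $\tau' = 0$ gives $2\tau I(\tau) \leq E(0)$.
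\end{proof}

The point of \eqref{proj} is that one good scale $\tau$ controls all smaller scales, however far from self-similar the flow is there.

\begin{proposition}[Killing fields are almost gradients]\label{gradient}
Let $0 < 4\tau_1 \leq \tau_0 \leq t$ and $0 \leq \tau' \leq \tau_1$. Then
\[
E(\tau') - E(0) + \inf_{u\in C^\infty(M)}\int|Y - \nabla u|^2 d\nu_{\tau'} \leq \frac{C\,F(\tau_0)}{\sqrt{\log(\tau_0/\tau_1)}},
\]
where $C$ does not depend on $X$ or $Y$.
\end{proposition}

\begin{proof}
Put $L := \log(\tau_0/\tau_1)$. By (H1), $\int_0^{\tau_0}\big(\tau E' + F(\tau_0)e^2\big)\frac{d\tau}{\tau} \leq CF(\tau_0)$. So there is $\tau \in (\sqrt{\tau_0\tau_1},\tau_0)$ with $\tau E'(\tau) + F(\tau_0)e(\tau)^2 \leq CF(\tau_0)/L$. By Lemma \ref{one}(a),
\[
E(\tau) - 2\tau I(\tau) \leq CF(\tau_0)L^{-1/2}.
\]
We have $2\tau I(\tau) \leq E(0) \leq E(\tau') \leq E(\tau)$. In addition, $4\tau' I(\tau) \leq 2\frac{\tau'}{\tau}E(0) \leq 2e^{-L/2}F(\tau_0)$. The claim now follows from \eqref{proj}.
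\end{proof}

\begin{definition}
Let $Z_j$ be points at times $t_j \geq T/2$, and let $\lambda_j \to 0$. We call $(Z_j,\lambda_j)$ \emph{$k$-split} if there are Killing fields $Y_{j,1},\dots,Y_{j,k}$, orthonormal at $Z_j$, and numbers $\tau_j \leq t_j$, such that $\tau_j/\lambda_j^2 \to \infty$ and $F_{Z_j}(Y_{j,a};\tau_j)$ is bounded.
\end{definition}

\begin{proposition}[splitting]\label{parallel}
Suppose $(Z_j,\lambda_j)$ is $k$-split. On any blow-up limit, a subsequence of the fields $\lambda_jY_{j,a}$ converges to time-independent vector fields which, at each time, are orthonormal, parallel, and gradients of functions. A complete limit therefore splits off $\R^k$.
\end{proposition}

\begin{proof}
The $g_j$-length of $\lambda_jY_{j,a}$ is the $g$-length of $Y_{j,a}$. Fix $s<0$ in the time interval of the limit $U$. By (H2), the rescaled conjugate heat kernels at time $s$ are bounded below on compact subsets of $U$, since the reduced distance can be estimated along paths in $U$. So the fields $\lambda_jY_{j,a}$ are bounded in $L^2_{\rm loc}$. They are Killing, so a subsequence converges smoothly to fields $\bar Y_a$, which are Killing for every $g_\infty(s)$.

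Apply Proposition \ref{gradient} with $\tau_0 = \tau_j$ and $\tau' = \tau_1 = |s|\lambda_j^2$. It shows that the $1$-form $g_\infty(s)(\bar Y_a,\cdot)$ is an $L^2_{\rm loc}$ limit of exact forms, and hence is exact. A Killing field which is a gradient is parallel. Then $\Ric(\bar Y_a) = 0$, so the dual $1$-form does not depend on time, and the conclusions persist at $s = 0$. The fields are orthonormal at the base point, hence everywhere. If the limit is complete, their flows identify it with the product of $\R^k$ and a common level set of the potentials.
\end{proof}

To reach the exponent in \eqref{long}, we show that as $\tau$ decreases, $E(\tau)$ decays almost linearly until it is comparable to $E(0)$.

\begin{lemma}[almost linear decay]\label{decay}
Let $M$ be closed and $\alpha \in (0,1)$. Then $E(\tau) \leq C_\alpha\big(E(0) + \tau^{1-\alpha}\|Y\|^2\big)$ for $0 < \tau \leq t$, where $C_\alpha$ does not depend on $X$ or $Y$.
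\end{lemma}

\begin{proof}
Normalize $\|Y\| = 1$, so that $0 < E(\tau) \leq 1$ for $\tau>0$. Put $\gamma := \alpha/3$. We may assume that $\tau < t/3$ and $E(\tau) \geq E(0)/\gamma$. Let $\psi(s) := \log E(\exp s)$ and $J := [\log\tau, \log(t/3)]$, and let $L$ be the length of $J$. We may also assume $\psi(\log\tau) \geq -L$, since otherwise $E(\tau) \leq 3\tau/t$.

Applying (H4) to the solution of the heat equation with initial value $|Y|$, we get
\begin{equation}\label{hyper}
F(\tau') \leq E(3\tau') \qquad (3\tau' \leq t).
\end{equation}
By Lemma \ref{one}, $\tau'E'(\tau') \geq E(\tau') - E(0) - e(\tau')E(3\tau')$. So on $J$,
\[
\psi'(s) \geq 1 - \gamma - e(\exp s)\exp D(s), \qquad D(s) := \psi(s+\log 3) - \psi(s).
\]
Since $\psi$ is nondecreasing and nonpositive, $\int_J D \leq L\log 3$. Hence $\{D > 2/\gamma\}$ has measure at most $\gamma L$. By (H1), the set where $e(\exp s) > \gamma\exp(-2/\gamma)$ has measure at most $C_\alpha$. On the rest of $J$, we have $\psi' \geq 1-2\gamma$. Therefore
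\[
-\psi(\log\tau) \geq (1-2\gamma)\big((1-\gamma)L - C_\alpha\big) \geq (1-\alpha)L - C_\alpha,
\]
which gives $E(\tau) \leq C_\alpha\tau^{1-\alpha}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{split-closed}.}
Take $\alpha = \delta/2$ and note that $(2-\delta)(1-\delta/2) \geq 2-2\delta$. By Lemma \ref{decay} and \eqref{hyper}, for small $r$, every Killing field $Y$ and every point $Z$ after time $T/2$ satisfy
\begin{equation}\label{keyF}
F_Z(Y; r^{2-\delta}) \leq C\big(|Y|^2(Z) + r^{2-2\delta}\|Y\|^2\big).
\end{equation}
By \eqref{long}, the sequence $((x_j,t_j),r_j)$ is $k$-split, with $\tau_j = r_j^{2-\delta}$. Now apply Proposition \ref{parallel}. \qed

\medskip
In the setting of Theorem \ref{global}, a lower bound for the length comes from the fact that a probability measure cannot be invariant under a noncompact group.

\begin{lemma}[noncompact symmetries do not collapse]\label{noncollapse}
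In the setting of Theorem \ref{global}, for each $X = (x,t)$ with $t \geq T/2$, there is a $k$-dimensional space of Killing fields on which $F_X(Y;t) \leq C|Y|^2(X)$.
\end{lemma}

\begin{proof}
The statement is $G$-invariant, so we may assume that $X$ has a center in a fixed compact set. Fix an inner product on the Lie algebra $\mathfrak g$ of $G$. Killing fields restrict to Jacobi fields along geodesics, and $g_0$ has bounded curvature. So $|Y|_{g_0} \leq Ce^{Cd}|Y|_{\mathfrak g}$, where $d$ is the distance to a fixed point. By (H3), $F_X(Y;t) \leq C|Y|^2_{\mathfrak g}$. It remains to bound from below the $k$-th largest eigenvalue of the quadratic form $Y \mapsto |Y|^2(X)$ on $\mathfrak g$.

If there is no such bound, we find points $X_i = (x_i,t_i)$ and subspaces $W_i \subset \mathfrak g$ of dimension $\dim K + 1$ on which these forms tend to zero. By (H3), we may assume that the measures $\nu_{X_i;t_i}$ converge weakly to a probability measure $\nu$ on $M$. We may also assume $W_i \to W$. Let $\phi \in C_c^\infty(M)$, and let $u$ solve the heat equation with $u = \phi$ at time $0$. Then
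\[
\Big|\int Y\phi\, d\nu_{X_i;t_i}\Big| = |Yu|(X_i) \leq |Y|(X_i)\,\sup|\nabla\phi|_{g_0}.
\]
Hence $\int Y\phi\,d\nu = 0$ for all $Y \in W$. So $W$ lies in the Lie algebra of the stabilizer of $\nu$ in $G_0$. This stabilizer is compact, because the action is proper and each of its elements moves a compact set of measure greater than $\frac12$ to a set meeting it. Every compact subgroup of $G_0$ is conjugate to a subgroup of $K$. Thus $\dim W \leq \dim K$, a contradiction.
\end{proof}

Lemma \ref{noncollapse} says that every sequence $(Z_j,\lambda_j)$ is $k$-split, with $\tau_j = t_j$. Theorem \ref{global}(a) therefore follows from Proposition \ref{parallel}.

\section{Proof of Theorems \ref{main} and \ref{global}(b)}\label{canon}

We prove both theorems at once. It suffices to treat small $\varepsilon$. Since the hypothesis of Theorem \ref{main} concerns a single point, we need a weight to keep the induction inside the region where the Killing fields are long.

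\begin{definition}\label{admissible}
Let $t_j \to T$. A sequence of functions $\sigma_j : M \times [0,t_j] \to [0,\sqrt T]$, vanishing for $t \leq T/2$, is \emph{admissible} if the following hold whenever $Z_j \in M \times [0,t_j]$ and $\lambda_j/\sigma_j(Z_j) \to 0$ along a subsequence.
\begin{enumerate}
\item[(A1)] The sequence $(Z_j,\lambda_j)$ is $(n-3)$-split.
\item[(A2)] On every blow-up limit at $(Z_j,\lambda_j)$, we have $\sigma_j/\sigma_j(Z_j) \to 1$ locally uniformly.
\end{enumerate}
\end{definition}

Suppose one of the theorems is false. Then there are points $X_j = (x_j,t_j)$ which satisfy its hypothesis but are not $\varepsilon$-canonical, with $r_j := Q(X_j)^{-1/2} \to 0$. Necessarily $t_j \to T$.

\begin{lemma}[choice of weight]\label{weight}
There is an admissible sequence with $\sigma_j(X_j)/r_j \to \infty$.
\end{lemma}

\begin{proof}
For Theorem \ref{global}(b), take $\sigma_j = \sqrt{(t-T/2)_+}$ and use Lemma \ref{noncollapse}.

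For Theorem \ref{main}, put $\tau_0 := r_j^{2-\delta}$ and $\tau_1 := r_j^{2-\delta/2}$. Choose a basis $Y_1,\dots,Y_{n-3}$ of the given space which is orthonormal at $X_j$, and let $\Gamma = (\langle Y_a,Y_b\rangle)$ be its Gram matrix. By \eqref{long} and \eqref{keyF}, every combination $Y = \sum c_aY_a$ with $\sum c_a^2 = 1$ satisfies
\begin{equation}\label{Fbound}
F_Z(Y;\tau_0) \leq C\big(|Y|^2(Z) + 1\big) \qquad \text{for } Z \in M \times [t_j-\tau_1,t_j].
\end{equation}
Let $h$ be the matrix-valued solution of $\Box h = 0$ with $h = \Gamma$ at time $t_j - \tau_1$. Proposition \ref{gradient}, applied at each base point $Z$, gives
\[
\Gamma \leq h \leq \Gamma + \omega_j(\Gamma + \mathrm{Id}), \qquad \omega_j \to 0.
\]
Using the operator norm, define
\[
\sigma_j := \sqrt{\tau_1}\,\min\Big\{\big(\tfrac12 - |h - \mathrm{Id}|\big)_+,\ \big(\tfrac12 + (t-t_j)/\tau_1\big)_+\Big\},
\]
and let $\sigma_j := 0$ before time $t_j-\tau_1$. For large $j$, we have $\sigma_j(X_j) \geq \frac14\sqrt{\tau_1}$, so $\sigma_j(X_j)/r_j \to \infty$. On $\{\sigma_j > 0\}$, we have $\frac14 \leq \Gamma \leq \frac32$. Together with \eqref{Fbound} and $\tau_0 \geq \tau_1$, this gives (A1).

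For (A2), note that \eqref{revpoinc} and \eqref{Fbound} give $|\nabla h| \leq C\tau_1^{-1/2}(1+|h|)$ for $t \geq t_j - \frac34\tau_1$. In the rescaled flow at $(Z_j,\lambda_j)$, the function $v := \sqrt{\tau_1}\,\lambda_j^{-1}(h - h(Z_j))$ solves the heat equation and vanishes at the base point. It satisfies $|\nabla v| \leq C(1+o(1)|v|)$. So, on a connected compact subset of a blow-up limit, $\sup|v(\cdot,s)| \leq C(1+|\bar v(s)|)$, where $\bar v(s)$ is an average of $v$ against a fixed cutoff function. Integrating the heat equation by parts gives $|\bar v'| \leq C(1+|\bar v|)$. Hence $v$ is locally bounded, uniformly in $j$. It follows that $|\sigma_j - \sigma_j(Z_j)| \leq C\lambda_j$ on compact subsets, which proves (A2).
\end{proof}

We claim that, after changing the points $X_j$ within $M \times [0,t_j]$, there are numbers $\Lambda_j \to \infty$ such that $\theta_j := \sigma_j/(2\Lambda_j)$ has the following properties.
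\begin{enumerate}
\item[(i)] $X_j$ is not $\varepsilon$-canonical, and $\rr(X_j) = 2\theta_j(X_j)$.
\item[(ii)] Every $Z \in M\times[T/2,t_j]$ with $\rr(Z) < \theta_j(Z)$ is $\varepsilon$-canonical.
\end{enumerate}

\noindent\textbf{Proof of point-picking.}
The function $\sigma_j/\rr$ is bounded on $M\times[T/2,t_j]$. Among the points of this set which are not $\varepsilon$-canonical, choose one where $\sigma_j/\rr$ is at least half its supremum over those points. Call this point $X_j$ and this value $\Lambda_j$. Lemma \ref{weight} and $\rr \leq Q^{-1/2}$ show that $\Lambda_j \to \infty$. \qed

\medskip
From now on, all points $Z_j$ lie in $M\times[T/2,t_j]$. Note that $\theta_j \to 0$ uniformly, and that (A1) and (A2) apply to any scales $\lambda_j \leq C\theta_j(Z_j)$. By (ii) and \eqref{can-est},
\begin{equation}\label{short}
\rr \geq \min\{\theta_j,\ c_0Q^{-1/2}\}.
\end{equation}
We will contradict (i) by showing that the flows rescaled at $(X_j,\theta_j(X_j))$ subconverge to a model solution. Lemma \ref{pinching} replaces the Hamilton--Ivey estimate, Proposition \ref{longrange} yields a complete limit, and Lemma \ref{ancient} shows that the limit is ancient. The induction on $p$ in the first of these adapts an argument of Chen \cite{Che09}.

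\begin{lemma}[nonnegative curvature]\label{pinching}
If $\lambda_j \leq C\theta_j(Z_j)$, then every blow-up limit at $(Z_j,\lambda_j)$ has nonnegative curvature operator.
\end{lemma}

\begin{proof}
Let $m$ be the least eigenvalue of the curvature operator, normalized so that in dimension three the eigenvalues sum to $R$. We show by induction on the integer $p \geq 0$ that
\begin{equation}\label{Hp}
\limsup_{j\to\infty}\ \sup_{M\times[0,t_j]}\ \big(-\theta_j^2\,(R+pm)\big) \leq 0.
\end{equation}
By (A2), this implies that every limit in the lemma satisfies $R + pm \geq 0$ for all $p$, and hence $m \geq 0$.

For $p=0$, \eqref{Hp} follows from $R \geq -C$. Suppose it holds for $p$ but not for $p+1$. Along a subsequence, the suprema $L_j$ of $-\theta_j^2(R+(p+1)m)$ are bounded below by a positive constant. Choose $Z_j$ where this function is at least $(1-1/j)L_j$. Then $Q\theta_j^2 \geq c$ at $Z_j$. So $\rr(Z_j) \leq C\theta_j(Z_j)$, and $Q\rr^2 \geq c$ at $Z_j$ by \eqref{short}.

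By noncollapsing and Hamilton's compactness theorem \cite{Ham95}, there is a blow-up limit at $(Z_j,\rr(Z_j))$ with $\Rm \neq 0$ at the base point. By (A1) and Proposition \ref{parallel}, it is locally the product of a three-dimensional flow with $\R^{n-3}$. It satisfies $R \geq 0$ and $R+pm \geq 0$. By (A2) and the choice of $Z_j$, the function $R+(p+1)m$ attains its minimum over the limit at the base point, and this minimum is nonpositive.

At the base point $m<0$, since otherwise $R=0$ and $\Rm=0$. So, nearby, $m$ is the least of the three-dimensional eigenvalues $m_1 \leq m_2 \leq m_3$. By the evolution equation for the curvature operator, at the minimum we have
\[
0 \geq P := \sum_i m_i^2 + \sum_{i<l}m_im_l + (p+1)(m_1^2+m_2m_3).
\]
If $m_2 \geq 0$, then $P>0$, because the first two sums add up to $2|\Ric|^2$. Otherwise write $a = -m_1$ and $b = -m_2$. Then $a \geq b>0$ and $m_3 = R+a+b$, and
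\[
P = (p+2)a^2 + b^2 + ab + m_3\big(R-(p+1)b\big).
\]
This is positive if $R \geq (p+1)b$. If $R<(p+1)b$, then $m_3 \leq a+(p+2)b$. Also $R-(p+1)b \geq -b$, since $R \geq pa$. Hence $P \geq (p+2)a^2-(p+1)b^2>0$. In every case we have a contradiction.
\end{proof}

\begin{proposition}[curvature at bounded distance]\label{longrange}
Let $\lambda_j = \theta_j(Z_j)>0$ and suppose $\rr(Z_j) \geq c\lambda_j$. After passing to a subsequence, there is $c_*>0$ such that, for every $A$ and all large $j$, we have $\rr \geq c_*\lambda_j$ on the ball of radius $A\lambda_j$ about $Z_j$ in its time slice.
\end{proposition}

\begin{proof}
\underline{Strategy of proof:} We take the largest limit of the rescaled time slices and find that it is a product $N\times\R^{n-3}$. On $N$ we run Perelman's argument \cite[Section 12.1]{Per02}. An incomplete end would be a horn, and a further blow-up of the horn would be a cone. We detect the cone by a monotone flux, which plays the role of Bishop--Gromov monotonicity.

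\underline{Step 1:} We construct the limit. Let $\rho_j := \min\{\rr/\lambda_j,1\}$ on the rescaled time slice $(M,g_j(0))$. By Shi's estimates and noncollapsing, Lemma \ref{maximal} applies. It gives a limit $(\Omega,g_\infty)$ and a positive $1$-Lipschitz function $\rho = \lim\rho_j$ such that $\rho^{-2}g_\infty$ is complete. Each relatively compact connected open set containing the base point is the final slice of a blow-up limit. So $\Omega$ has nonnegative curvature operator, by Lemma \ref{pinching}.

By Proposition \ref{parallel}, $\Omega$ carries $n-3$ orthonormal parallel gradient fields, which are limits of Killing fields. Their flows preserve $\rho$, because isometries preserve $\rr$. So these fields are complete. Hence $\Omega = N\times\R^{n-3}$, where $\rho$ is a function on the three-manifold $N$ and $\rho^{-2}g_N$ is complete. By \eqref{short} and (A2),
\begin{equation}\label{rhoQ}
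\min\{1,c_0Q^{-1/2}\} \leq \rho \leq Q^{-1/2}.
\end{equation}

\underline{Step 2:} We find necks. Let $y \in N$ with $\rho(y)<\frac12$. By (ii) and (A2), $y$ is a limit of $\varepsilon$-canonical points. So the ball of radius $\frac12\varepsilon^{-1}Q(y)^{-1/2}$ about $y$ in $\Omega$ is relatively compact. On it $Q \leq C(\varepsilon)Q(y)$, and after rescaling it is $2\varepsilon$-close to a ball in a model solution.

Suppose in addition that $y$ is the midpoint of a minimizing geodesic in $N$ of length $\frac12\varepsilon^{-1}Q(y)^{-1/2}$. We claim that $y$ is the center of a $\beta$-neck, provided $\varepsilon$ is small in terms of $n$ and $\kappa$. If not, let $\varepsilon \to 0$. By compactness of the models, the rescaled manifolds $N$ subconverge to a complete manifold $N'$ containing a line, such that $N'\times\R^{n-3}$ is a time slice of a model solution. By uniqueness of the Euclidean factor, $N'$ is a time slice of a three-dimensional $\kappa$-solution. Since it contains a line, it is a round $S^2\times\R$ or $\R P^2\times\R$ \cite[Section 11]{Per02}. This proves the claim.

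\underline{Step 3:} Suppose $N$ is incomplete. Let $L$ be the supremum of the radii of relatively compact balls about the base point. There is a unit-speed minimizing geodesic $\gamma:[0,L)\to N$ from the base point which leaves every compact set. Along it $\rho \to 0$, so $Q\to\infty$. By Step 2, for $s$ near $L$, the point $\gamma(s)$ is the center of a $\beta$-neck and
\begin{equation}\label{thin}
Q(\gamma(s))^{-1/2} \leq 2\varepsilon(L-s).
\end{equation}
By (R1), these necks form a tube. Its cross-sections shrink to a single point $o$ of the metric completion. Let $b := d(\cdot,o)$, so that $b(\gamma(s)) = L-s$. For small $\xi$, the set $\{\xi\leq b\leq2\xi\}$ is a compact part of the tube, and
\begin{equation}\label{vol}
\mathrm{vol}\{\xi\leq b\leq2\xi\} \leq C\int_{L-3\xi}^{L-\xi/2}Q(\gamma(s))^{-1}ds.
\end{equation}

Two points near $o$ are joined by a minimizing geodesic in $N$. Indeed, an almost minimizing curve is too short to leave the tube through its wide end. It also cannot go a full neck deeper than its endpoints, since it could then be shortened along a cross-section. So the Laplacian comparison theorem applies to $d(\cdot,\gamma(s))$ near $o$. Letting $s\to L$, we get $\Delta b\leq2/b$ in the sense of distributions. We also find that each point near $o$ lies on a geodesic to $o$ along which $b$ decreases at unit speed. In particular, $\mu := \Delta(1/b)$ is a nonnegative measure.

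\underline{Step 4:} We obtain a contradiction. Fix $\chi\geq0$, smooth and supported in $(1,2)$, with integral $1$, and let $\Xi(a) := \int_0^a\chi$. Put $\mathcal F(\xi) := \xi^{-1}\int\chi(b/\xi)\,b^{-2}$. For small $\xi'<\xi$, integration by parts gives
\[
\mathcal F(\xi') - \mathcal F(\xi) = \int\big(\Xi(b/\xi') - \Xi(b/\xi)\big)\,d\mu \geq \mu\{2\xi'\leq b\leq\xi\}.
\]
By \eqref{thin} and \eqref{vol}, $\mathcal F$ is bounded. So $\mu$ has finite mass near $o$, and $\mathcal F$ has a positive limit at $0$. Using \eqref{vol} again, we find $s_i\to L$ such that, with $\xi_i := L-s_i$,
\[
c \leq \xi_i^2\,Q(\gamma(s_i)) \leq C.
\]

Rescale $\Omega$ by $\xi_i^{-2}$ about $\gamma(s_i)$. By \eqref{rhoQ}, a ball of definite size about this point is the final slice of a flow which exists for a definite time, with bounded nonnegative curvature operator. These balls lie in products of necks with $\R^{n-3}$, so they do not collapse. We obtain a nonflat limit flow, whose final slice is an open subset of a product $B\times\R^{n-3}$.

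The functions $b/\xi_i$ subconverge to a positive function $\bar b$ on $B$. In dimension three the measure $\mu$ is scale invariant, and $\mu\{\xi_i/2\leq b\leq2\xi_i\}\to0$. So $1/\bar b$ is harmonic, and $\bar b$ is smooth. The last part of Step 3 gives $|\nabla\bar b|=1$, and hence $\Delta\bar b = 2/\bar b$. The Bochner formula now reads
\[
|\nabla^2\bar b|^2 + \Ric(\nabla\bar b,\nabla\bar b) = 2/\bar b^2 = \tfrac12(\Delta\bar b)^2.
\]
Since $\nabla^2\bar b$ has rank at most two, this forces $\Ric(\nabla\bar b)=0$ and $\nabla_v\nabla\bar b = v/\bar b$ for all $v\in TB$ orthogonal to $\nabla\bar b$. By (R3), every such $v$ lies in the null space of $\Ric$. So the final slice is Ricci flat with nonnegative curvature, and hence flat. This contradiction shows that $N$ is complete.

\underline{Step 5:} Suppose $Q$ is unbounded on $N$. Given a large number $D$, join the base point by a minimizing geodesic to a point where $Q>C(\varepsilon)D$. Let $y$ be the first point on it where $Q=D$. The distance from $y$ to the base point is bounded below independently of $D$. By Step 2, the geodesic continues for a length $\frac12\varepsilon^{-1}D^{-1/2}$ beyond $y$, and so $y$ is the center of a $\beta$-neck. Letting $D\to\infty$ contradicts (R2).

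Thus $Q$ is bounded, and $\rho\geq2c_*$ for some $c_*>0$ by \eqref{rhoQ}. The convergence to $\Omega$ is then ordinary pointed convergence, and the proposition follows.
\end{proof}

\begin{lemma}[the limit is ancient]\label{ancient}
There is a complete blow-up limit at $(X_j,\theta_j(X_j))$, defined on $(-\infty,0]$, with bounded curvature on compact time intervals.
\end{lemma}

\begin{proof}
By (i) and Proposition \ref{longrange}, there is a complete blow-up limit $(M_\infty,g_\infty(s),x_\infty)$ with bounded curvature on a short time interval. Put $s_0:=0$. Suppose the limit is defined on $[s_m,0]$, and let $D_m := 1+\sup_{M_\infty\times[s_m,0]}Q$. By \eqref{short} and (A2), a further subsequence converges on a slightly larger interval than $[s_{m+1},0]$, with bounded curvature, where $s_{m+1} := s_m - c/D_m$. A diagonal argument gives a limit on $(s_*,0]$, where $s_* := \lim s_m$. It has nonnegative curvature operator by Lemma \ref{pinching}. By (ii) and \eqref{can-est},
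\begin{equation}\label{timeder}
|\partial_sQ| \leq \eta Q^2 \qquad\text{wherever } Q>4.
\end{equation}

Suppose $s_*>-\infty$, so that $D_m\to\infty$. By (R4),
\begin{equation}\label{harnack}
Q \leq \frac{C}{s-s_*}, \qquad d_{g_\infty(s)} \leq d_{g_\infty(0)} + C.
\end{equation}
The infimum of $R$ is nondecreasing in time, and $Q(x_\infty,0)\leq1$. So, for any small $c_1>0$, there is a point $q$ with $Q(q,s_*+c_1)\leq C(n)$. For $c_1$ small enough, \eqref{timeder} shows that $Q(q,s)$ stays bounded as $s\to s_*$.

Choose $j(m)\to\infty$ so quickly that, on $B_{g_\infty(s_m)}(q,m)\times[s_m,0]$, the $j(m)$-th rescaled flow is $\frac1m$-close to the limit and $\theta_j/\theta_j(X_j)$ is within $\frac1m$ of $1$. By \eqref{short}, Proposition \ref{longrange} applies at the points corresponding to $(q,s_m)$. So there is a constant $D_*$ such that, along a subsequence,
\[
\limsup_{m\to\infty}\ \sup_{B_{g_\infty(s_m)}(q,A)}Q(\cdot,s_m) \leq D_* \qquad\text{for every } A.
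\]
By the distance bound in \eqref{harnack}, this gives $\liminf_m Q(y,s_m)\leq D_*$ for every $y\in M_\infty$. Then \eqref{timeder} bounds $Q$ uniformly on $M_\infty\times(s_*,s_*+c_2]$ for some $c_2>0$, and \eqref{harnack} bounds it at later times. This contradicts $D_m\to\infty$.
\end{proof}

We can now finish the proof. The limit in Lemma \ref{ancient} has nonnegative curvature operator. Its curvature is bounded, because (R4) with $s_*\to-\infty$ gives $\partial_sR\geq0$. It is noncollapsed at all scales, and it is not flat because $\rr(X_j)=2\theta_j(X_j)$. By (A1) and Proposition \ref{parallel}, it splits off $\R^{n-3}$. So it is a model solution, and in particular its curvature at the base point is nonzero. Hence $X_j$ is $\varepsilon$-canonical for large $j$ along a subsequence. This contradicts (i), and Theorems \ref{main} and \ref{global}(b) are proved. \qed

\section{Appendix: Noncompact Manifolds and Maximal Limits}

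We first justify the calculations of Section \ref{splitting} when $M$ is noncompact. By cocompactness, all derivatives of the curvature of $g_0$ are bounded and its injectivity radius is bounded below. The same is then true of $g(t)$ on compact time intervals. For a fixed base point, the kernel $w$ therefore satisfies a Gaussian upper bound (see \cite{CTY11}). By interior estimates, so do its derivatives, locally uniformly in $\tau>0$. A Killing field satisfies $\nabla^2Y=\Rm*Y$, so it and its derivatives grow at most exponentially. Every integration by parts in Section \ref{splitting} is of $w$, or a derivative of $w$, against a tensor of at most exponential growth. The boundary terms therefore vanish. The constants involved depend on the base point, but they enter no estimate.

The following standard device produces the limit used in Proposition \ref{longrange}.

\begin{lemma}[maximal limits]\label{maximal}
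Let $(M_j,g_j,x_j)$ be complete $n$-manifolds, and let $\rho_j:M_j\to(0,1]$ be $1$-Lipschitz with $\rho_j(x_j)\geq c$. Suppose that $\mathrm{inj}\geq c\rho_j$ and $|\nabla^m\Rm|\leq C_m\rho_j^{-2-m}$ for all $m$. Then a subsequence converges smoothly on compact subsets to a pointed manifold $(\Omega,g_\infty,x_\infty)$, and $\rho_j$ converges locally uniformly to a positive function $\rho$. The metric $\rho^{-2}g_\infty$ is complete. For each $A$, the ball of radius $A$ about $x_j$ in the metric $\rho_j^{-2}g_j$ eventually lies in the image of a fixed compact subset of $\Omega$.
\end{lemma}

\begin{proof}
Cover $M_j$ by balls $B(y,c'\rho_j(y))$ with uniformly bounded overlap. Using a subordinate partition of unity, we obtain smooth functions $\tilde\rho_j$ with $\frac12\rho_j\leq\tilde\rho_j\leq2\rho_j$ and $|\nabla^m\tilde\rho_j|\leq C_m'\rho_j^{1-m}$. The metrics $\tilde g_j:=\tilde\rho_j^{-2}g_j$ are complete and have uniformly bounded geometry. So they subconverge in the pointed Cheeger--Gromov sense to a complete metric $\tilde g_\infty$ \cite{Ham95}. All derivatives of $\log\tilde\rho_j$ of positive order are bounded with respect to $\tilde g_j$, and its values at $x_j$ are bounded. Thus $\tilde\rho_j$ subconverges smoothly to a positive function $\tilde\rho$, and $\rho_j$ subconverges by the Arzel\`a--Ascoli theorem. The metric $g_\infty:=\tilde\rho^2\tilde g_\infty$ has the required properties.
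\end{proof}

\end{document}
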